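\documentclass[a4paper,10pt]{article}
\usepackage[hmargin=2.3cm,vmargin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}\newcommand{\fI}{\mathfrak I}
\newcommand{\bE}{\mathbb E}\newcommand{\bM}{\mathbb M}\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Adet}{\overline{\mathcal A}_{\mathrm{det}}}
\newcommand{\Aran}{\overline{\mathcal A}_{\mathrm{ran}}}
\newcommand{\Qdet}{Q_{\mathrm{det}}}
\newcommand{\oP}{\overline P}\newcommand{\oC}{\overline C}

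\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Symmetrizability and superactivation of fully quantum\\ arbitrarily varying channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We determine when a quantum jammer can shut down communication between parties who share no randomness. The jammer may entangle its inputs across channel uses, and its Hilbert space may have infinite dimension. For entanglement transmission the answer is a single-letter condition. The deterministic capacity is zero if the channel can be made symmetric in its two inputs by a quantum channel from the sender's system to the jammer's system, and otherwise it equals the capacity of the associated compound channel. For classical messages, and for simultaneous transmission of messages and entanglement, all rates vanish exactly when such a symmetry is produced by a pair of tensor-stable positive maps. The two conditions differ, and this leads to superactivation. We exhibit two channels, with inputs of dimensions $d$ and $2$, neither of which can carry one classical bit reliably, but which together transmit at least $\log d-1$ qubits per use.

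\section{Introduction}
An arbitrarily varying channel has two inputs. One belongs to the sender, and the other to a jammer who knows the code but not the message. For classical channels, the capacity under the average error criterion is given by two theorems. By Ahlswede's dichotomy \cite{ahl}, deterministic codes achieve either nothing or as much as codes with shared randomness. By the work of Ericson \cite{eri} and of Csisz\'ar and Narayan \cite{cn}, they achieve nothing exactly when the channel is \emph{symmetrizable}. This means that the jammer can pose as a second sender so well that the receiver cannot tell the two apart. The condition refers to one channel use and is checked by a linear program.

Only part of this picture has been available for quantum channels. Ahlswede and Blinovsky \cite{ab} treated classical inputs and a classical jammer. For quantum inputs and a classical jammer, Ahlswede, Bjelakovi\'c, Boche and N\"otzel \cite{abbn} characterized zero capacity by a condition on all finite sets of input states at all block lengths (see also \cite{bn}). In the \emph{fully quantum} model, the jammer feeds an arbitrary entangled state into the channel uses. For jammers of finite dimension, the random coding capacities of this model were found in \cite{kmwy,bdnw}, and the dichotomy was proved in \cite{bdnw}. Boche, Jan\ss en and Saeedinaeeni \cite{bjs} extended both results to simultaneous transmission of messages and entanglement.

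These results do not say on which side of the dichotomy a given channel falls, so they do not determine its deterministic capacities. Boche, Deppe, N\"otzel and Winter \cite{bdnw} singled out two open problems: to find the quantum analogue of symmetrizability, and to remove the assumption that the jammer has finite dimension. On the second problem, Cao, Yao and Berta \cite{cyb} obtained the entanglement-assisted capacity, and the randomness-assisted capacity for classical inputs. Here we address both problems, for quantum inputs and deterministic codes.

Our central result is a quantum version of the Csisz\'ar--Narayan theorem. Call a channel $\cN$ with a finite-dimensional jammer \emph{completely symmetrizable} if there is a quantum channel $\Theta$ from the sender's system to the jammer's system with
\begin{equation}\label{intro}
\cN(\rho\otimes\Theta(\rho'))=\cN(\rho'\otimes\Theta(\rho))\qquad\text{for all states }\rho,\rho'.
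\end{equation}
This is a semidefinite feasibility problem for one channel use. We prove that the deterministic quantum capacity is zero if (\ref{intro}) has a solution, and equals the compound capacity if it does not.

The direct statement is the substantial one. A jammer who knows the code has a classical description of every codeword, so nothing obliges it to compute its attack by a physical operation. It can, for example, transpose a whole codeword. We show that the possible symmetrizing attacks are governed by \emph{tensor-stable positive} maps, those whose tensor powers are all positive. This gives a necessary and sufficient condition for zero classical capacity. We then show that if the compound channel can carry entanglement, these maps are forced to be completely positive.

For classical messages, maps that are not completely positive cannot be dispensed with. One channel may be symmetrized only by the identity and another only by the transposition. To attack both together, the jammer would need a partial transposition, and so the product has positive capacity. Superactivation is known for the quantum capacity \cite{sy}, for zero-error capacities \cite{cch}, and for secrecy capacities under jamming \cite{bcdn}. To our knowledge it has not been found before for ordinary message transmission over a product of point-to-point channels. It is impossible for classical arbitrarily varying channels, and for quantum channels without a jammer.

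One limitation remains. Tensor-stable positivity is a property of a single-letter map, but no finite test for it is known. M\"uller-Hermes, Reeb and Wolf \cite{mrw} asked whether every such map is completely positive or completely copositive. We do not settle their question. We prove that it is \emph{equivalent} to the corresponding simplification of our criterion for classical messages. None of the results above depends on its answer.

Section \ref{main} contains the definitions and main results, and Section \ref{prelim} the preparatory lemmas. In Section \ref{region} we characterize the deterministic capacity region. In Section \ref{complete} we derive the single-letter criterion. Section \ref{super} treats superactivation and the relation to \cite{mrw}. Results quoted from the literature are stated in the appendix.

\section{Notations and conventions}
The spaces $\cH_A$ and $\cH_B$ of sender and receiver have finite dimension, and $d_A:=\dim\cH_A$. The jammer's Hilbert space $\cH_J$ is arbitrary. We write $\cL(\cH)$ for the bounded operators, $\cS(\cH)$ for the density operators, and $\bM_k:=\cL(\mathbb C^k)$. The set of channels, that is, completely positive trace preserving maps, is $\cC(\cH,\cH')$. Adjoints are defined by $\tr[b\,\cM(a)]=\tr[\cM^*(b)a]$. A map is \emph{constant} if it takes the same value on all states.

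The maximally mixed state on $\cF$ is $\pi_\cF$, and $\pi:=\pi_{\cH_A}$. The letter $\Phi$ denotes a maximally entangled unit vector. For a trace non-increasing map $\cM$ with Kraus operators $L_j$, the entanglement fidelity is $F_e(\rho,\cM)=\sum_j|\tr\rho L_j|^2$. It is convex in $\rho$ and linear in $\cM$. Logarithms have base two.

An \emph{operator system} is a subspace $\cO\subset\cL(\cH)$ that contains $\one$ and is closed under adjoints. All our operator systems have finite dimension, and $\cO_h$ is the Hermitian part. We regard $\cO^{\otimes n}$ as a subspace of $\cL(\cH^{\otimes n})$. A linear map $\theta:\cO\to\bM_d$ is
\begin{itemize}
\item \emph{completely positive} if $\theta\otimes\id_k$ is positive for all $k$;
\item \emph{completely copositive} if $T\circ\theta$ is completely positive, where $T$ is the transposition;
\item \emph{tensor-stable positive} if $\theta^{\otimes n}$ is positive for all $n$.
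\end{itemize}

\section{Basic definitions and main results}\label{main}
\subsection{Codes and capacity regions}
Fix $\cN\in\cC(\cH_A\otimes\cH_J,\cH_B)$. A jammer state $\tau\in\cS(\cH_J^{\otimes n})$ produces the channel $\cN_{n,\tau}:=\cN^{\otimes n}(\,\cdot\otimes\tau)$. We put $\cN_\sigma:=\cN_{1,\sigma}$. The associated compound channel is $\fI:=\{\cN_\sigma:\sigma\in\cS(\cH_J)\}$. We use the codes for simultaneous transmission from \cite{bjs}.

\begin{definition}
Let $\cF$ have dimension $M_2\le d_A^n$. An $(n,M_1,M_2)$ code $\cC=(\cP_m,\cR_m)_{m=1}^{M_1}$ consists of channels $\cP_m\in\cC(\cF,\cH_A^{\otimes n})$ and completely positive maps $\cR_m$ whose sum lies in $\cC(\cH_B^{\otimes n},\cF)$. Its performance on a channel $\cM$ is
\[
\oP(\cC,\cM):=\frac1{M_1}\sum_{m=1}^{M_1}F_e(\pi_\cF,\cR_m\circ\cM\circ\cP_m),
\]
and its error is $1-\oP(\cC,\cM)$.
\end{definition}
For $M_2=1$ this is a classical code $(\rho_m,D_m)_m$ with the average error criterion.

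\begin{definition}
The deterministic region $\Adet(\cN)$ consists of the pairs $(R_1,R_2)$ of non-negative numbers with the following property. For all $\epsilon>0$ and all large $n$ there is an $(n,M_1,M_2)$ code with $\frac1n\log M_i\ge R_i-\epsilon$ for $i=1,2$, whose error is at most $\epsilon$ on every $\cN_{n,\tau}$. Allowing a probability distribution on codes, and averaging the error over it, defines $\Aran(\cN)$. Restricting instead to $\tau=\sigma^{\otimes n}$ defines the compound region $\oC(\fI)$.
\end{definition}
The quantum capacities $\Qdet(\cN)$ and $Q(\fI)$ are the largest $R$ such that $(0,R)$ lies in $\Adet(\cN)$ and in $\oC(\fI)$, respectively. The region $\oC(\fI)$ is known, see Fact \ref{compound}.

\subsection{Symmetrizability}
\begin{definition}
Let $\mathbb F$ be the channel that exchanges two copies of $\cH_A$. We call $\cN$ completely symmetrizable if
\[
\inf_{\Theta\in\cC(\cH_A,\cH_J)}\big\|\cN\circ(\id\otimes\Theta)-\cN\circ(\id\otimes\Theta)\circ\mathbb F\big\|_\diamond=0 .
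\]
\end{definition}
If $\dim\cH_J<\infty$, the infimum is attained and this is condition (\ref{intro}).

For more general attacks we use the Heisenberg picture. For $a\in\cL(\cH_A)$ and $b\in\cL(\cH_B)$, define $G(a,b)\in\cL(\cH_J)$ by
\[
\tr[\sigma\,G(a,b)]=\tr[b\,\cN(a\otimes\sigma)]\qquad(\sigma\in\cS(\cH_J)).
\]
Note that $G(a,\one)=\tr(a)\one$. The operators $G(a,b)$ span a finite-dimensional operator system $\cO$, which contains everything about the jammer that affects the channel. The operator system of $\cN^{\otimes n}$ is $\cO^{\otimes n}$.

\begin{definition}
Two unital linear maps $\theta,\theta':\cO\to\cL(\cH_A)$ form a symmetrizing pair for $\cN$ if
\begin{equation}\label{pair}
\tr[a'\,\theta(G(a,b))]=\tr[a\,\theta'(G(a',b))]\qquad\text{for all }a,a',b .
\end{equation}
If $(\theta,\theta)$ is a symmetrizing pair, we call $\theta$ a symmetrizer.
\end{definition}
When $\theta,\theta'$ are the adjoints of maps $\Theta,\Theta'$, equation (\ref{pair}) reads $\cN(a\otimes\Theta(a'))=\cN(a'\otimes\Theta'(a))$.

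Our first main result identifies the deterministic region of every channel.

\begin{theorem}\label{thmregion}
We have $\Aran(\cN)=\oC(\fI)$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Adet(\cN)=\{(0,0)\}$.
\item[(ii)] For every $n$, the channel $\cN^{\otimes n}$ has a positive symmetrizer.
\item[(iii)] $\cN$ has a symmetrizing pair of tensor-stable positive maps.
\end{enumerate}
If these conditions hold, every code with $M_1M_2\ge2$ has worst-case error at least $1/4$. If they fail, then $\Adet(\cN)=\oC(\fI)$, and this region contains a pair $(R,0)$ with $R>0$.
\end{theorem}

Call a channel $\cM$ \emph{distillable} if, for each $k$, the map $\id_k$ is a limit of finite sums of maps $\cD\circ\cM^{\otimes n}\circ\cE$ with $\cD,\cE$ completely positive. Such sums describe separable operations on copies of the Choi state. Thus $\cM$ is distillable whenever its Choi state is distillable with two-way classical communication. Our second main result is the single-letter criterion.

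\begin{theorem}\label{thmquantum}
For every $\cN$,
\[
\Qdet(\cN)=\begin{cases}0&\text{if $\cN$ is completely symmetrizable,}\\ Q(\fI)&\text{otherwise.}\end{cases}
\]
In each of the following cases, $\Adet(\cN)$ is $\{(0,0)\}$ if $\cN$ is completely symmetrizable, and is $\oC(\fI)\neq\{(0,0)\}$ otherwise.
\begin{enumerate}
\item[(a)] All channels in the closure of $\fI$ are distillable. This holds if $Q(\fI)>0$.
\item[(b)] The sender's input is classical, that is, $\cN$ begins by dephasing $\cH_A$ in a fixed basis.
\item[(c)] $d_A=2$ and the jammer's input is classical.
\end{enumerate}
\end{theorem}
Case (c) concerns the model of \cite{abbn}. It says that a finite family $\{\cN_s\}$ with qubit input has zero deterministic classical capacity exactly when, for some POVM $(E_s)$, the operator $\sum_s\tr(E_s\rho')\cN_s(\rho)$ is symmetric in $\rho$ and $\rho'$.

\subsection{Superactivation}
Let $\cW_d$ be the channel with $\cH_A=\cH_J=\mathbb C^d$ that delivers both inputs in random order:
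\[
\cW_d(a\otimes\sigma):=\tfrac12(a\otimes\sigma+\sigma\otimes a).
\]
For each $k$, fix a POVM $(\Gamma_j)_{j=1}^{k^2}$ that spans $\bM_k$, and put $\Gamma(\sigma):=\sum_j\tr(\Gamma_j\sigma)|j\rangle\langle j|$. For a positive trace preserving map $P:\bM_d\to\bM_k$, define
\[
\cN^P:=\cW_{k^2}\circ\big((\Gamma\circ P)\otimes\Gamma\big).
\]
This is a channel, because $\Gamma\circ P$ is the measurement of the POVM $(P^*(\Gamma_j))_j$.

The main example is the qubit transposition $P=T$ with a tetrahedral POVM. Then $\cN^T$ measures the jammer's qubit with one tetrahedron and the sender's qubit with its mirror image, and reports the two outcomes in random order. In a product of channels, a single jammer controls both jamming inputs and may entangle them.

\begin{theorem}\label{thmsuper}
Let $d\ge3$. Then
\[
\Adet(\cW_d)=\Adet(\cN^T)=\{(0,0)\},\qquad\text{but}\qquad\Qdet(\cW_d\otimes\cN^T)\ge\log d-1 .
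\]
More generally, $\Adet(\cW_d\otimes\cN)=\{(0,0)\}$ if $\cN$ is completely symmetrizable, and $\Qdet(\cW_d\otimes\cN)\ge\log d-1$ for every other $\cN$.
\end{theorem}
A quantum code gives a classical code of the same rate (see the proof of Lemma \ref{converse}), so the classical capacity is superactivated as well. The last result shows that tensor-stable positivity is intrinsic to the problem.

\begin{theorem}\label{thmtsp}
\begin{enumerate}
\item If $P$ is positive, trace preserving and not constant, then $\Adet(\cN^P)=\{(0,0)\}$ if and only if $P$ is tensor-stable positive.
\item For each $d$, the following statements are equivalent. Both hold for $d=2$.
\begin{enumerate}
\item[(A)] For all $k$, every tensor-stable positive map $\bM_d\to\bM_k$ is completely positive or completely copositive.
\item[(B)] Every $\cN$ with $d_A=d$ and $\Adet(\cN)=\{(0,0)\}$ has a symmetrizing pair in which each map is completely positive or completely copositive.
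\end{enumerate}
\item For every $l$ there is a channel $\cN$ with two qubit inputs such that $\cN^{\otimes n}$ has a positive symmetrizer for all $n\le l$, and yet $\Adet(\cN)\neq\{(0,0)\}$.
\end{enumerate}
\end{theorem}

\section{Preliminary results}\label{prelim}
\subsection{The jammer's observables}
A \emph{state} of an operator system is a positive linear functional with value $1$ at $\one$. The states of $\cO$ form a compact convex set $\Sigma$.

\begin{lemma}\label{states}
Every state of a finite-dimensional operator system is a limit of states given by density operators. The unital completely positive maps $\cO\to\cL(\cH_A)$ are exactly the limits of maps $\Theta^*|_\cO$ with $\Theta\in\cC(\cH_A,\cH_J)$.
\end{lemma}
\begin{proof}
If a state $\phi$ is not such a limit, separation gives a Hermitian $Y$ in the operator system with $\phi(Y)>c:=\sup_\sigma\tr\sigma Y$. This contradicts $c\one-Y\ge0$.

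Let $\theta$ be unital and completely positive. Then $\langle\Phi|(\id\otimes\theta)(\cdot)|\Phi\rangle$ is a state of $\cL(\cH_A)\otimes\cO$. It is therefore a limit of density operators $\omega_j$, whose marginals $\omega_j^A$ tend to $\pi$. Conjugating by $(d_A\omega_j^A)^{-1/2}\otimes\one$ makes these marginals equal to $\pi$ without changing the limit. The $\omega_j$ are then Choi states of channels $\Theta_j$, and $\Theta_j^*|_\cO\to\theta$. The reverse inclusion is clear.
\end{proof}

We record three consequences. First, unital completely positive maps $\cO\to\cL(\cH_A)$ are tensor-stable positive. Second, since these maps form a compact set, $\cN$ is completely symmetrizable if and only if it has a completely positive symmetrizer. Third, the closure of $\fI$ consists of the channels $\cN_\phi$, $\phi\in\Sigma$, defined by $\tr[b\,\cN_\phi(a)]=\phi(G(a,b))$.

As observed in \cite{bdnw}, the error of a code is an observable of the jammer. Indeed, $\oP(\cC,\cN_{n,\tau})$ is a linear combination of numbers $\tr[b\,\cN_{n,\tau}(a)]$, so
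\begin{equation}\label{observable}
1-\oP(\cC,\cN_{n,\tau})=\tr[\tau E(\cC)]\qquad\text{with }E(\cC)\in\cO^{\otimes n},\quad0\le E(\cC)\le\one .
\end{equation}

\subsection{A de Finetti lemma}
We will apply one de Finetti statement both to jammer states and to symmetrizers. Its proof follows the method of \cite{cfs,bl}.

\begin{lemma}\label{definetti}
Let $U$ be a finite-dimensional real vector space. Let $K_n\subset U^{\otimes n}$ be sets such that $v\otimes w\in K_{n+m}$ whenever $v\in K_n$ and $w\in K_m$. Let $e_1,\dots,e_s\in K_1$ span $U$, and suppose that $u:=\sum_je_j\in K_1$.

For infinitely many $n$, let $\omega_n$ be a permutation invariant linear functional on $U^{\otimes n}$ that is non-negative on $K_n$ and has $\omega_n(u^{\otimes n})=1$. Then there is a compactly supported probability measure $\mu$ on $U^*$ such that, along a subsequence,
\[
\omega_n(\,\cdot\otimes u^{\otimes(n-k)})\longrightarrow\int\phi^{\otimes k}\,d\mu(\phi)\qquad\text{for every }k .
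\]
Every $\phi$ in the support of $\mu$ satisfies $\phi(u)=1$ and $\phi^{\otimes k}\ge0$ on $K_k$ for all $k$.
\end{lemma}
\begin{proof}
The values of $\omega_n(\,\cdot\otimes u^{\otimes(n-k)})$ on the spanning vectors $e_{j_1}\otimes\dots\otimes e_{j_k}$ form a probability distribution. By a diagonal argument, these functionals converge along a subsequence, for all $k$, to limits $\nu_k$. Each $\nu_k$ is non-negative on $K_k$. The limiting distributions are consistent and exchangeable. By the classical de Finetti theorem, there is a probability measure $\mu$ on probability vectors $q$ with
\[
\nu_k(e_{j_1}\otimes\dots\otimes e_{j_k})=\int q_{j_1}\cdots q_{j_k}\,d\mu(q).
\]
If $\sum_jc_je_j=0$, the case $k=2$ gives $\int(\sum_jc_jq_j)^2d\mu=0$. Hence each $q$ in the support defines a functional $\phi$ by $\phi(e_j)=q_j$, and $\nu_k=\int\phi^{\otimes k}d\mu$.

Let $Y\in K_k$. Evaluating $\nu_{k+r}$ on $Y\otimes e_{j_1}\otimes\dots\otimes e_{j_r}$ shows that $\int\phi^{\otimes k}(Y)g(q)\,d\mu\ge0$ for all polynomials $g$ with non-negative coefficients. By Bernstein approximation on the simplex, the same holds for all continuous $g\ge0$. Thus $\phi^{\otimes k}(Y)\ge0$ on the support.
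\end{proof}

The next lemma is a familiar mean-field statement, compare \cite{rw}.

\begin{lemma}\label{meanfield}
Suppose a code of length $l$ has error at most $\eta$ on $\cN_\sigma^{\otimes l}$ for all $\sigma$, and let $\eta'>\eta$. For all large $n$, its error on $\cN_{l,\tau}$ is at most $\eta'$ whenever $\tau$ is an $l$-party marginal of a permutation invariant state on $\cH_J^{\otimes n}$.
\end{lemma}
\begin{proof}
Suppose there are counterexamples for infinitely many $n$. Apply Lemma \ref{definetti} to them, with $U=\cO_h$, $u=\one$, and $K_n$ the positive elements of $\cO^{\otimes n}$. For the $e_j$ take $(\one\pm Y_i)/(2\dim U)$, where the $Y_i$ form a basis of $U$ and have norm at most one. The observable $E$ in (\ref{observable}) then satisfies $\int\phi^{\otimes l}(E)\,d\mu\ge\eta'$ for a probability measure $\mu$ on $\Sigma$. But $\phi^{\otimes l}(E)\le\eta$ for all $\phi\in\Sigma$ by Lemma \ref{states}.
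\end{proof}

\section{Proofs for the capacity region}\label{region}
\subsection{Proof of the converse}
The following is Ericson's argument \cite{eri}.

\begin{lemma}\label{converse}
If $\cN^{\otimes n}$ has a positive symmetrizer $\theta$, then every $(n,M_1,M_2)$ code satisfies
\[
\inf_\tau\oP(\cC,\cN_{n,\tau})\le\frac12+\frac1{2M_1M_2}.
\]
\end{lemma}
\begin{proof}
The states $\cP_m(|i\rangle\langle i|)$ and the operators $\cR_m^*(|i\rangle\langle i|)$ form a classical code $(\rho_j,D_j)$ with $M=M_1M_2$ messages. By convexity of $F_e$, it performs at least as well as $\cC$ on every channel.

The functionals $\tr[\rho_{j'}\theta(\cdot)]$ are states of $\cO^{\otimes n}$, and hence limits of jammer states. Let $\omega_{jj'}$ be the output when the sender uses $\rho_j$ and the jammer uses the $j'$-th of these states. By (\ref{pair}), $\omega_{jj'}=\omega_{j'j}$. The success probability, averaged over $j'$, is therefore
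\[
\frac1{M^2}\sum_{j,j'}\tr D_j\omega_{jj'}=\frac1{2M^2}\sum_{j,j'}\tr(D_j+D_{j'})\omega_{jj'}\le\frac{M(M-1)+2M}{2M^2}.\qedhere
\]
\end{proof}

\subsection{Proof of the direct part}
In this subsection we prove the following statement.

\begin{lemma}\label{direct}
We have $\Aran(\cN)=\oC(\fI)$. If some tensor power of $\cN$ has no positive symmetrizer, then $\Adet(\cN)=\oC(\fI)$, and this region contains a pair $(R,0)$ with $R>0$.
\end{lemma}

The proof has three ingredients: deterministic codes with no control of the rate, random codes with a short key, and a way to join them. The de Finetti reduction and the matrix tail bound used in \cite{bdnw,bjs} depend on $\dim\cH_J$, so we use neither. The first construction decodes by pairwise comparisons, as does the rule of \cite{cn}.

\begin{lemma}\label{tournament}
Suppose $\cN$ has no positive symmetrizer. There is a constant $c$ such that, for every $M\ge2$, some classical code with $M$ messages has error at most $c/M$ against all jammer states.
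\end{lemma}
\begin{proof}
\emph{Step 1: a finite obstruction.} We claim that there are finitely many states $(\rho_x)_{x\in\cX}$ for which the equations
\begin{equation}\label{finite}
\cN_{\phi_y}(\rho_x)=\cN_{\phi_x}(\rho_y)\qquad(x,y\in\cX)
\end{equation}
have no solution $(\phi_x)_x\in\Sigma^\cX$. Otherwise, compactness of $\Sigma^{\cS(\cH_A)}$ gives a function $\rho\mapsto\phi_\rho$ with $\cN_{\phi_{\rho'}}(\rho)=\cN_{\phi_\rho}(\rho')$ for all $\rho,\rho'$. The right side is affine in $\rho'$, and the $G(\rho,b)$ span $\cO$. Hence $\phi_{\rho'}$ is affine in $\rho'$. Then $\tr[\rho\,\theta(Y)]:=\phi_\rho(Y)$ defines a positive symmetrizer, a contradiction.

The tuples of differences of the two sides of (\ref{finite}) thus form a compact convex set that avoids zero. Separate it from zero by a tuple $(Z'_{xy})$ of Hermitian operators on $\cH_B$, and put $Z_{xy}:=Z'_{xy}-Z'_{yx}$. After rescaling,
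\begin{equation}\label{witness}
Z_{xy}=-Z_{yx},\qquad\frac1{|\cX|^2}\sum_{x,y}\tr[Z_{xy}\,\cN_{\phi_y}(\rho_x)]\ge3\quad\text{for all }(\phi_y)_y\in\Sigma^\cX .
\end{equation}
Let $\zeta:=\sum_{x,y}\|Z_{xy}\|^2$. This number does not depend on $M$.

\emph{Step 2: signal states.} Take $w=|\cX|^M$ channel uses, indexed by the words $\mathbf x=(x_1,\dots,x_M)\in\cX^M$. For $m\ne m'$ put
\[
\varrho_m:=\bigotimes_{\mathbf x}\rho_{x_m},\qquad Z^{mm'}:=\frac1w\sum_{\mathbf x}Z_{x_mx_{m'}}^{(\mathbf x)}=-Z^{m'm},
\]
where the superscript $(\mathbf x)$ indicates the output on which the operator acts. We claim that for each $\tau\in\cS(\cH_J^{\otimes w})$, all but at most $2\zeta$ messages $m$ satisfy
\begin{equation}\label{margin}
\tr[Z^{mm'}\cN_{w,\tau}(\varrho_m)]\ge1\qquad\text{for all }m'\ne m .
\end{equation}
Let $\sigma_{\mathbf x}$ be the marginal of $\tau$ at position $\mathbf x$. Define $f:\cX^M\to\mathbb R^{\cX\times\cX}$ by $f_{xy}(\mathbf x):=\tr[Z_{xy}\cN_{\sigma_{\mathbf x}}(\rho_x)]$. Regard $\mathbf x$ as uniformly distributed, and write $\|g\|_2^2:=\bE\sum_{x,y}g_{xy}^2$. Then $\|f\|_2^2\le\zeta$, and the left side of (\ref{margin}) is $\bE f_{x_mx_{m'}}(\mathbf x)$.

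The first and second order terms of the Hoeffding decomposition of $f$ are
\[
f^{\{m\}}:=\bE[f|x_m]-\bE f,\qquad f^{\{m,m'\}}:=\bE[f|x_m,x_{m'}]-f^{\{m\}}-f^{\{m'\}}-\bE f .
\]
They are pairwise orthogonal, so at most $\zeta$ of them have norm greater than $1$. Discard the at most $2\zeta$ messages that occur in their index sets. For a remaining $m$ and any $m'\neq m$, write
\[
\bE[f|x_m,x_{m'}]=\bE[f|x_{m'}]+f^{\{m\}}+f^{\{m,m'\}},
\]
take the entry $(x_m,x_{m'})$, and average over $\mathbf x$. The first term contributes at least $3$, by (\ref{witness}) applied to the jammer states $\bE[\sigma_{\mathbf x}|x_{m'}=y]$. Each other term contributes at least $-1$, by the Cauchy--Schwarz inequality. This proves (\ref{margin}).

\emph{Step 3: decoding.} Let $g:=\lceil M^2\zeta\rceil$ and $k:=g\binom M2$. Suppose first that the sender uses $\varrho_m^{\otimes k}$ and the jammer uses $\tau^{\otimes k}$. For each pair $i<j$, the receiver measures $Z^{ij}$ on a separate group of $g$ output blocks. Message $i$ wins the comparison if the sum of the outcomes is positive, and $j$ wins otherwise. The receiver announces the message that wins all its comparisons, or an arbitrary message if there is none.

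All outcomes have modulus at most $\sqrt\zeta$. By Chebyshev's inequality, a message satisfying (\ref{margin}) loses a given comparison with probability at most $\zeta/g\le M^{-2}$. So the average error is at most $(2\zeta+1)/M$, uniformly in $\tau$.

Against a general jammer, the sender uses $\varrho_m^{\otimes n}$ with $n$ large. The receiver permutes the $n$ output blocks at random, keeps $k$ of them, and decodes as above. The input is permutation invariant, so this private permutation has the same effect as symmetrizing the jammer's state. By Lemma \ref{meanfield} for $\cN^{\otimes w}$, the error is at most $(2\zeta+2)/M$ for large $n$.
\end{proof}

The second construction is a concatenated code behind a secret permutation, a method used against classical adversaries in \cite{smith}. Its quantum part rests on the correspondence between codes and one-way entanglement purification \cite{bdsw}.

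\begin{lemma}\label{concat}
For every $\beta\in(0,1)$ there is $\eta>0$ with the following property. Suppose an $(l,M_1,M_2)$ code has error at most $\eta$ on $\cN_\sigma^{\otimes l}$ for all $\sigma$. Then there is a constant $K_0$ such that, for all large $n$, there are $(n,M_1',M_2')$ codes $\cC_1,\dots,\cC_K$ with
\[
\frac1n\log M_i'\ge(1-\beta)\frac{\lfloor\log M_i\rfloor}l,\qquad K\le K_0M_2^{\beta n/l},\qquad\inf_\tau\frac1K\sum_{\lambda=1}^K\oP(\cC_\lambda,\cN_{n,\tau})\ge1-\beta .
\]
\end{lemma}
\begin{proof}
Take $\gamma>0$ from Fact \ref{gv} for the rate $1-\beta/2$, and set $\eta:=\beta\gamma/5$.

\emph{Inner code.} Let $p:=\lfloor\log M_1\rfloor$ and $q:=\lfloor\log M_2\rfloor$. Restrict the given code to $2^p$ messages and to a subspace of dimension $2^q$, assigning all other decoder outputs arbitrarily. Each restriction at most doubles the error, the second by convexity of $F_e$. The resulting inner code carries $p$ bits and $q$ qubits with error at most $4\eta$. By Lemma \ref{meanfield}, there is $r$ such that its error is at most $5\eta$ on marginals of permutation invariant states on $\cH_J^{\otimes rl}$.

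\emph{Outer code.} Put $t:=r\lfloor n/(rl)\rfloor$ and $k:=\lceil(1-\beta/2)t\rceil$. We use $t$ inner blocks and ignore the remaining channel uses. Divide the blocks into groups of $r$. Within every group, the $rl$ channel uses are reordered by the same permutation $\alpha$, which the receiver undoes.

Encode $pk$ bits with $p$ copies of the linear code from Fact \ref{gv}, placing one bit of each copy in each block. This gives a word $c=(c_1,\dots,c_t)$. For a uniformly distributed message, each $c_i$ is uniform on $\{0,1\}^p$.

In the same way, encode $qk$ qubits with $q$ copies of the stabilizer code. Each of the $2^{q(t-k)}$ joint syndromes $z$ defines a code space, with encoding isometry $V_z$, and $\sum_zV_zV_z^*=\one$. Each code space corrects the span of the Pauli operators that act on at most $\gamma t$ blocks.

The key is the uniformly distributed pair $\lambda=(\alpha,z)$. The bounds on the rates and on $K$ hold for large $n$, with $K_0=(rl)!$.

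\emph{Error.} Fix $\tau$, $c$ and $\alpha$. The inner encoders, the channel and the inner decoders form an instrument on the $qt$ qubits. Let $L_{c',j}$ be its Kraus operators for the decoded word $c'$. Split $L_{c',j}=L^{\rm good}_{c',j}+L^{\rm bad}_{c',j}$ as follows. If $c'$ differs from $c$ in more than $\gamma t$ blocks, the good part is zero. Otherwise it consists of the terms in the Pauli expansion that act on at most $\gamma t$ blocks. Put
\[
b(c,\alpha):=2^{-qt}\sum_{c',j}\tr\big[(L^{\rm bad}_{c',j})^*L^{\rm bad}_{c',j}\big].
\]
To bound this number, imagine sending halves of maximally entangled states through all blocks and measuring each block in the Bell basis afterwards. Call block $i$ faulty if $c_i'\ne c_i$ or its Bell outcome is not $\Phi$. Then $b(c,\alpha)$ is at most the probability that more than $\gamma t$ blocks are faulty. Averaged over $c$ and $\alpha$, the probability that block $i$ is faulty is the error of the inner code on a marginal of a permutation invariant state on $\cH_J^{\otimes rl}$. It is thus at most $5\eta$. Markov's inequality gives $\bE\,b(c,\alpha)\le5\eta/\gamma=\beta$.

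In the actual code, the purified state before outer decoding is
\[
\psi_z=\sum_{c',j}(\one\otimes L_{c',j}V_z)\Phi\otimes|c',j\rangle=\psi_z^{\rm good}+\psi_z^{\rm bad}.
\]
The error is the expectation in $\psi_z$ of an operator between $0$ and $\one$. This operator annihilates $\psi_z^{\rm good}$, on which both outer decoders succeed exactly. So the error is at most $\|\psi_z^{\rm bad}\|^2$. Since $\sum_zV_zV_z^*=\one$, the mean of this number over $z$ is $b(c,\alpha)$.
\end{proof}

The third ingredient is Ahlswede's device \cite{ahl} of sending the key first. We argue as in \cite{bjs}.

\begin{lemma}\label{prefix}
Let $\cC_1,\dots,\cC_K$ be $(n,M_1,M_2)$ codes, and let $\cC'$ be an $(n',M,1)$ code with $M\ge K$. There is an $(n'+n,M_1,M_2)$ code whose error at any jammer state with marginals $\tau'$ and $\tau$ is at most
\[
2\tr[\tau'E(\cC')]+\frac1K\sum_\lambda\tr[\tau E(\cC_\lambda)].
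\]
\end{lemma}
\begin{proof}
Write $\cC'=(\rho_j,D_j)_j$ and $\cC_\lambda=(\cP_{\lambda,m},\cR_{\lambda,m})_m$, and read $\lambda$ modulo $K$. With $M':=K\lfloor M/K\rfloor\ge M/2$, put
\[
\cP_m:=\frac1{M'}\sum_{j\le M'}\rho_j\otimes\cP_{j,m},\qquad\cR_m:=\sum_{j\le M}\tr(D_j\,\cdot\,)\otimes\cR_{j,m}.
\]
Let $E_j'$ be the error observable of message $j$ of $\cC'$. Keeping only the terms in which $j$ is decoded correctly, the performance is at least the expectation of $\frac1{M'}\sum_{j\le M'}(\one-E'_j)\otimes(\one-E(\cC_j))$. Now use $(\one-E')\otimes(\one-E)\ge\one-E'\otimes\one-\one\otimes E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{direct}]
Suppose first that some $\cN_\phi$ is constant. On $\cN_\phi^{\otimes n}$, a classical code with $M$ messages has success probability $1/M$. By the reduction in the proof of Lemma \ref{converse}, all three regions are $\{(0,0)\}$. Also, $\phi(\cdot)\one$ is a completely positive symmetrizer, so the hypothesis of the second claim fails.

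Assume from now on that no $\cN_\phi$ is constant. Take the uniform ensemble on finitely many pure states that span $\cL(\cH_A)$. Its Holevo information at the output of $\cN_\phi$ is positive and continuous on the compact set $\Sigma$. By Fact \ref{compound}, $(R,0)\in\oC(\fI)$ for some $R>0$. This pair is achieved with $M_2=1$, since one can feed in $\pi_\cF$ and discard the quantum output.

Lemma \ref{concat} gives $\oC(\fI)\subset\Aran(\cN)$. For the reverse inclusion, the functions $\sigma\mapsto\tr[\sigma^{\otimes n}E]$ with $E\in\cO_h^{\otimes n}$ span a space of dimension at most $(n+1)^{\dim\cO}$. By Carath\'eodory's theorem and rounding of the weights, a random code can be replaced by a uniform mixture of polynomially many codes, changing its error on each $\cN_\sigma^{\otimes n}$ by at most $1/n$. A compound code of length $\lceil\sqrt n\,\rceil$ can carry the key. Lemma \ref{prefix}, applied to tensor power jammer states, gives $\Aran(\cN)\subset\oC(\fI)$.

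Now suppose that some tensor power of $\cN$ has no positive symmetrizer. Apply Lemma \ref{concat} to compound codes with $M_2=1$ and rate close to $R$. The number of keys is then bounded as $n\to\infty$. By Lemma \ref{tournament} for that tensor power, the key can be sent with arbitrarily small error in a bounded number of channel uses. Lemma \ref{prefix} therefore yields, for every $\epsilon>0$ and all large $n'$, a deterministic classical code of length $n'$ with at least $2^{n'R/2}$ messages and error at most $\epsilon$.

Finally, apply Lemma \ref{concat} to compound codes for any $(R_1,R_2)\in\oC(\fI)$. We have $\log K\le\beta n\log d_A+\log K_0$. For large $n$, the codes just constructed can send this key in $n'=\lceil\beta n(1+2R^{-1}\log d_A)\rceil$ channel uses with error at most $\beta$. Lemma \ref{prefix} gives a deterministic code with error at most $3\beta$. Intermediate lengths are covered by ignoring boundedly many channel uses. Letting $\beta\to0$ shows that $(R_1,R_2)\in\Adet(\cN)$. The inclusion $\Adet(\cN)\subset\oC(\fI)$ holds by definition.
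\end{proof}

\subsection{Reduction to maps on one channel use}
\begin{lemma}\label{single}
Conditions (ii) and (iii) of Theorem \ref{thmregion} are equivalent.
\end{lemma}
\begin{proof}
Given (iii), the map $\frac12(\theta^{\otimes n}+\theta'^{\otimes n})$ is a positive symmetrizer of $\cN^{\otimes n}$.

Conversely, let $\theta_n$ be a positive symmetrizer of $\cN^{\otimes n}$ for each $n$. By averaging, we may assume that $\theta_n$ commutes with permutations. Put
\[
U:=\cO_h\otimes\cL(\cH_A)_h,\qquad u:=\one\otimes\pi,\qquad\omega_n(Y\otimes a):=\tr[a\,\theta_n(Y)].
\]
Let $K_n$ consist of the products $Y\otimes a$ with $0\le Y\in\cO^{\otimes n}$ and $0\le a\in\cL(\cH_A^{\otimes n})$. For the $e_j$, take products of positive spanning families that sum to $\one$ and to $\pi$. Lemma \ref{definetti} applies.

Functionals on $U$ correspond to Hermiticity preserving maps $\theta:\cO\to\cL(\cH_A)$ through $\phi(Y\otimes a)=\tr[a\,\theta(Y)]$. We obtain a measure $\mu$ whose support consists of tensor-stable positive maps with $\tr[\pi\,\theta(\one)]=1$.

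Consider the trilinear forms $B_\theta(a,a',b):=\tr[a'\theta(G(a,b))]$. For Hermitian arguments, along the subsequence given by Lemma \ref{definetti},
\[
\int\prod_{i=1}^kB_\theta(a_i,a_i',b_i)\,d\mu(\theta)=\lim_n\tr\Big[\Big(\bigotimes_{i}a_i'\otimes\pi^{\otimes(n-k)}\Big)\,\theta_n\Big(\bigotimes_iG(a_i,b_i)\otimes G(\pi,\one)^{\otimes(n-k)}\Big)\Big],
\]
because $G(\pi,\one)=\one$. As $\theta_n$ is a symmetrizer, the right side is unchanged when every $a_i$ is exchanged with $a_i'$.

Thus the random form $B_\theta$ has the same moments as the form obtained by exchanging its first two arguments. Both laws have compact support, so they coincide, and so do their supports. For any $\theta$ in the support of $\mu$, there is therefore a $\theta'$ in the support with $B_\theta(a,a',b)=B_{\theta'}(a',a,b)$. This is (\ref{pair}). Taking $a=\pi$ and $b=\one$ gives $\tr[a'\theta(\one)]=\tr a'$, so $\theta$ is unital. The same argument applies to $\theta'$.
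\end{proof}

\begin{proof}[Proof of Theorem \ref{thmregion}]
Lemma \ref{converse} shows that (ii) implies (i) and the error bound. Lemma \ref{direct} gives the random coding region, the implication from (i) to (ii), and the last assertion. Lemma \ref{single} completes the proof.
\end{proof}

\section{Proofs for the single-letter criterion}\label{complete}
If the jammer can imitate the sender, then whatever the channel transmits from the sender must also pass through the imitating map. When this includes entanglement, many copies of the map can supply a reference system for one further copy. The use of distillation to force complete positivity is taken from \cite{mrw}, which builds on \cite{stormer}.

\begin{lemma}\label{rigidity}
Let $(\theta,\theta')$ be a symmetrizing pair of tensor-stable positive maps. If $\cN_\phi$ is distillable for all $\phi\in\Sigma$, then $\theta$ and $\theta'$ are completely positive.
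\end{lemma}
\begin{proof}
The map $\kappa:=G(\pi,\cdot):\cL(\cH_B)\to\cO$ is completely positive, being the adjoint of $\sigma\mapsto\cN(\pi\otimes\sigma)$. The functional $\phi:=\tr[\pi\,\theta'(\cdot)]$ lies in $\Sigma$. Equation (\ref{pair}) with $a=\pi$ says that
\[
\theta\circ\kappa=\cN_\phi^* .
\]
Hence, for completely positive $\cE:\bM_k\to\cL(\cH_A^{\otimes n})$ and $\cD:\cL(\cH_B^{\otimes n})\to\bM_k$,
\[
\theta\otimes(\cD\circ\cN_\phi^{\otimes n}\circ\cE)^*=(\id\otimes\cE^*)\circ\theta^{\otimes(n+1)}\circ\big(\id\otimes(\kappa^{\otimes n}\circ\cD^*)\big).
\]
The right side is a composition of positive maps. Taking sums and limits, we find that $\theta\otimes\id_k$ is positive for every $k$. The roles of $\theta$ and $\theta'$ can be exchanged.
\end{proof}

\begin{lemma}\label{systems}
If statement (A) of Theorem \ref{thmtsp} holds for $d$, then every tensor-stable positive map $\theta:\cO\to\bM_d$ is completely positive or completely copositive.
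\end{lemma}
\begin{proof}
Suppose $\theta$ is neither. There is a positive matrix $(Y_{ij})\in\bM_{k_1}\otimes\cO$ such that $(\theta(Y_{ij}))$ is not positive. The map $\kappa_1(|i\rangle\langle j|):=Y_{ij}$ is then completely positive, while $\theta\circ\kappa_1$ is not. In the same way there is a completely positive $\kappa_2:\bM_{k_2}\to\cO$ for which $\theta\circ\kappa_2$ is not completely copositive.

For a block matrix $X\in\bM_{k_1+k_2}$, put $\kappa(X):=\kappa_1(X_{11})+\kappa_2(X_{22})$. Then $\theta\circ\kappa$ is tensor-stable positive, and is neither completely positive nor completely copositive. Its adjoint has the same three properties, contrary to (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmquantum}]
A completely positive symmetrizer satisfies condition (iii) of Theorem \ref{thmregion}. So a completely symmetrizable channel has $\Adet(\cN)=\{(0,0)\}$.

Conversely, suppose $\Adet(\cN)=\{(0,0)\}$, and take a pair $(\theta,\theta')$ as in (iii). If both maps are completely positive, then $\frac12(\theta+\theta')$ is a completely positive symmetrizer. We verify this in the three cases. By symmetry it suffices to consider $\theta$.

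In case (a), use Lemma \ref{rigidity}.

In case (b), the right side of (\ref{pair}) depends only on the diagonal of $a'$, so $\theta$ takes values in the diagonal matrices. Its diagonal entries are states of $\cO$, which are completely positive by Lemma \ref{states}. Hence so is $\theta$.

In case (c), Fact \ref{mrwfact} and Lemma \ref{systems} show that $\theta$ is completely positive or completely copositive. Here $\cO$ consists of diagonal operators, so $\id\otimes T$ preserves positivity on $\cO\otimes\bM_k$. Since $\theta\otimes\id_k=(T\otimes T)\circ((T\circ\theta)\otimes\id_k)\circ(\id\otimes T)$, complete copositivity implies complete positivity.

Next we show that $Q(\fI)>0$ implies (a). Fix $\phi\in\Sigma$, $k\in\mathbb N$ and $\epsilon>0$, and take a compound code with $M_2\ge k$ and error at most $\epsilon$. By continuity, its error on $\cN_\phi^{\otimes n}$ is also at most $\epsilon$. By averaging and convexity of $F_e$, there are a message $m$ and a $k$-dimensional subspace $\cF'\subset\cF$ with $F_e(\pi_{\cF'},\cR_m\circ\cN_\phi^{\otimes n}\circ\cP_m)\ge1-\epsilon$. Compress input and output to $\cF'$. This gives a trace non-increasing map $\cD\circ\cN_\phi^{\otimes n}\circ\cE$ on $\bM_k$ whose Choi state has overlap at least $1-\epsilon$ with $\Phi$. These maps tend to $\id_k$ as $\epsilon\to0$.

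Finally, let $\cN$ not be completely symmetrizable. If $Q(\fI)=0$, then $\Qdet(\cN)=0$ as well. If $Q(\fI)>0$, then case (a) and Theorem \ref{thmregion} give $\Adet(\cN)=\oC(\fI)$. Either way $\Qdet(\cN)=Q(\fI)$.
\end{proof}

\section{Superactivation and tensor-stable positivity}\label{super}
\begin{lemma}\label{unique}
Let $P:\bM_d\to\bM_k$ be positive, trace preserving and not constant. The operator system of $\cN^P$ is $\bM_k$, and its only symmetrizing pair is $(P^*,P^*)$.
\end{lemma}
\begin{proof}
Identify a diagonal matrix $v$ with the linear form $\sum_jv_{jj}z_j$ in commuting variables $z_j$. For diagonal $v,w$, the matrix $\cW_{k^2}(v\otimes w)$ lists the coefficients of the quadratic form $vw$. For a fixed state $\rho$, the map $\sigma\mapsto\cN^P(\rho\otimes\sigma)$ is therefore injective, so $\cO=\bM_k$.

Symmetrizing pairs are thus the adjoints of trace preserving linear maps $\Theta,\Theta'$ that satisfy the polynomial identity
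\[
\Gamma(P(\rho))\cdot\Gamma(\Theta(\rho'))=\Gamma(P(\rho'))\cdot\Gamma(\Theta'(\rho))
\]
for all states $\rho,\rho'$. Clearly $\Theta=\Theta'=P$ is a solution. In any solution, each of the four linear forms has coefficient sum $1$. If $P(\rho)\ne P(\rho')$, unique factorization and injectivity of $\Gamma$ give $\Theta(\rho')=P(\rho')$ and $\Theta'(\rho)=P(\rho)$. Since $P$ is not constant, every state belongs to such a pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsuper}]
The channel $\cW_d$ satisfies (\ref{intro}) with $\Theta=\id$, so $\Adet(\cW_d)=\{(0,0)\}$. If $\cN$ is completely symmetrizable, then so is $\cW_d\otimes\cN$, by the channels $\id\otimes\Theta$.

Conversely, suppose channels $\Theta_j$ witness complete symmetrizability of $\cW_d\otimes\cN$. Fix the sender's input to $\cW_d$ as $\one/d$ in both copies, and discard the output of $\cW_d$. This shows that the channels $a\mapsto\tr_1\Theta_j(\one/d\otimes a)$ witness complete symmetrizability of $\cN$, where $\tr_1$ removes the jammer's input to $\cW_d$.

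Now send half of a maximally entangled state through $\cW_d(\,\cdot\otimes\sigma)$. By concavity, the output has entropy at least $\log d+S(\sigma)$. Together with the reference system it is an equal mixture of two states of entropy $S(\sigma)$, so the joint entropy is at most $S(\sigma)+1$. The coherent information is thus at least $\log d-1$ for every $\sigma$. By Fact \ref{compound}, and by ignoring the second factor, the compound channel of $\cW_d\otimes\cN$ has quantum capacity at least $\log d-1$. Theorem \ref{thmquantum} now gives the general statement.

By Lemma \ref{unique}, the only symmetrizing pair of $\cN^T$ is $(T,T)$. The transposition is tensor-stable positive, so $\Adet(\cN^T)=\{(0,0)\}$. It is not completely positive, so $\cN^T$ is not completely symmetrizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtsp}]
Part 1 follows from Lemma \ref{unique} and Theorem \ref{thmregion}.

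For the other parts we need a normalization. Let $P_0$ be positive, and neither completely positive nor completely copositive. For small $\epsilon>0$, the same is true of $P_1:=P_0+\epsilon\tr(\cdot)\one$. With $C:=P_1^*(\one)>0$, it is also true of the trace preserving map $P:=P_1(C^{-1/2}\cdot C^{-1/2})$, which in particular is not constant. Suppose $P_0^{\otimes l}$ is positive. Fixing some of its inputs shows that all lower powers of $P_0$ are positive. Expanding $P_1^{\otimes n}$ then shows that $P^{\otimes n}$ is positive for all $n\le l$.

In part 2, (A) implies (B) by Theorem \ref{thmregion} and Lemma \ref{systems}. If (A) fails, normalize a counterexample to obtain $P$. By part 1 and Lemma \ref{unique}, $\cN^P$ violates (B). For $d=2$, statement (A) is contained in Fact \ref{mrwfact}.

For part 3, normalize the map on $\bM_2$ that Fact \ref{mrwfact} provides for $l$. For $n\le l$, the map $(P^*)^{\otimes n}$ is a positive symmetrizer of $(\cN^P)^{\otimes n}$. By the same fact, $P$ is not tensor-stable positive, and part 1 applies.
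\end{proof}

\section{Concluding remarks and future work}
Theorem \ref{thmquantum} shows that the passage from a compound channel to a fully quantum jammer changes the quantum capacity only through one single-letter condition. The regularization that remains in $Q(\fI)$ is already present without a jammer. By Theorem \ref{thmsuper}, the same condition also has a meaning for classical messages: a channel of zero capacity can be activated by another such channel exactly when it is not completely symmetrizable.

Whether zero classical capacity can be decided by a finite procedure remains open. By Theorems \ref{thmregion} and \ref{thmtsp}, a positive answer to the question of \cite{mrw} would reduce the problem, for finite-dimensional jammers, to finitely many semidefinite programs. In the other direction, any algorithm for it would also decide tensor-stable positivity of positive trace preserving maps. A negative answer to that question implies the existence of bound entanglement with negative partial transpose \cite{mrw}. Such entanglement has recently been constructed \cite{faisal}, but we know of no resulting counterexample. Two further questions are whether superactivation can occur with classical jammers, and how the criterion changes when the jammer's energy is constrained.

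\appendix
\section{Auxiliary results}
\begin{fact}[{\cite[Theorem 5]{bjs}}]\label{compound}
For any set $\fI\subset\cC(\cH_A,\cH_B)$, the region $\oC(\fI)$ is the closure of the set of non-negative pairs satisfying
\[
R_1\le\frac1l\inf_{\cM\in\fI}I(X;B)_{\omega(\cM)},\qquad R_2\le\frac1l\inf_{\cM\in\fI}I(A\rangle BX)_{\omega(\cM)}
\]
for some $l$ and some finite ensemble $(p(x),\Psi_x)$ of pure states on $\cH_A^{\otimes l}\otimes\cH_A^{\otimes l}$. Here the mutual and coherent information are evaluated in the state $\omega(\cM)=\sum_xp(x)|x\rangle\langle x|\otimes(\id\otimes\cM^{\otimes l})(\Psi_x)$ on $XAB$.
\end{fact}
The case of entanglement transmission alone is due to \cite{bbn}.

\begin{fact}[Gilbert--Varshamov bounds; see \cite{crss} for the quantum case]\label{gv}
For each rate $R\in(0,1)$ there is $\gamma>0$ such that, for all large $t$, there are a binary linear code and a qubit stabilizer code of length $t$ that encode $\lceil Rt\rceil$ bits and qubits, respectively, and correct $\gamma t$ errors.
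\end{fact}
We take the linear code to have no identically zero coordinate. This is no restriction, since such a coordinate can be replaced by a copy of a nonzero one.

\begin{fact}[{\cite[Theorems 1 and 2]{mrw}}]\label{mrwfact}
Every tensor-stable positive map $\bM_2\to\bM_k$ or $\bM_k\to\bM_2$ is completely positive or completely copositive. For each $l$ there is a positive map $P_0:\bM_2\to\bM_2$ that is neither, and for which $P_0^{\otimes l}$ is positive.
\end{fact}

\begin{thebibliography}{99}
\bibitem{ahl} R. Ahlswede, Elimination of correlation in random codes for arbitrarily varying channels, Z. Wahrsch. verw. Gebiete 44, 159 (1978).
\bibitem{abbn} R. Ahlswede, I. Bjelakovi\'c, H. Boche, J. N\"otzel, Quantum capacity under adversarial quantum noise: arbitrarily varying quantum channels, Commun. Math. Phys. 317, 103 (2013).
\bibitem{ab} R. Ahlswede, V. Blinovsky, Classical capacity of classical-quantum arbitrarily varying channels, IEEE Trans. Inf. Theory 53, 526 (2007).
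\bibitem{bl} J. Barrett, M. Leifer, The de Finetti theorem for test spaces, New J. Phys. 11, 033024 (2009).
\bibitem{bdsw} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, W. K. Wootters, Mixed-state entanglement and quantum error correction, Phys. Rev. A 54, 3824 (1996).
\bibitem{bbn} I. Bjelakovi\'c, H. Boche, J. N\"otzel, Entanglement transmission and generation under channel uncertainty: universal quantum channel coding, Commun. Math. Phys. 292, 55 (2009).
\bibitem{bcdn} H. Boche, M. Cai, C. Deppe, J. N\"otzel, Classical-quantum arbitrarily varying wiretap channel: Ahlswede dichotomy, positivity, resources, super activation, arXiv:1307.8007.
\bibitem{bdnw} H. Boche, C. Deppe, J. N\"otzel, A. Winter, Fully quantum arbitrarily varying channels: random coding capacity and capacity dichotomy, Proc. IEEE ISIT 2018, arXiv:1801.04572.
\bibitem{bjs} H. Boche, G. Jan\ss en, S. Saeedinaeeni, Simultaneous transmission of classical and quantum information under channel uncertainty and jamming attacks, arXiv:1810.10406.
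\bibitem{bn} H. Boche, J. N\"otzel, Positivity, discontinuity, finite resources and nonzero error for arbitrarily varying quantum channels, arXiv:1401.5360.
\bibitem{crss} A. R. Calderbank, E. M. Rains, P. W. Shor, N. J. A. Sloane, Quantum error correction and orthogonal geometry, Phys. Rev. Lett. 78, 405 (1997).
\bibitem{cyb} M. X. Cao, Y. Yao, M. Berta, Channel coding against quantum jammers via minimax, arXiv:2505.11362.
\bibitem{cfs} C. M. Caves, C. A. Fuchs, R. Schack, Unknown quantum states: the quantum de Finetti representation, J. Math. Phys. 43, 4537 (2002).
\bibitem{cn} I. Csisz\'ar, P. Narayan, The capacity of the arbitrarily varying channel revisited: positivity, constraints, IEEE Trans. Inf. Theory 34, 181 (1988).
\bibitem{cch} T. S. Cubitt, J. Chen, A. W. Harrow, Superactivation of the asymptotic zero-error classical capacity of a quantum channel, IEEE Trans. Inf. Theory 57, 8114 (2011).
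\bibitem{eri} T. Ericson, Exponential error bounds for random codes in the arbitrarily varying channel, IEEE Trans. Inf. Theory 31, 42 (1985).
\bibitem{faisal} I. Faisal, Bound entanglement with negative partial transpose exists in every local dimension at least three, arXiv:2611.34921.
\bibitem{kmwy} S. Karumanchi, S. Mancini, A. Winter, D. Yang, Quantum channel capacities with passive environment assistance, IEEE Trans. Inf. Theory 62, 1733 (2016).
\bibitem{mrw} A. M\"uller-Hermes, D. Reeb, M. M. Wolf, Positivity of linear maps under tensor powers, J. Math. Phys. 57, 015202 (2016), arXiv:1502.05630.
\bibitem{rw} G. A. Raggio, R. F. Werner, Quantum statistical mechanics of general mean field systems, Helv. Phys. Acta 62, 980 (1989).
\bibitem{smith} A. Smith, Scrambling adversarial errors using few random bits, optimal information reconciliation, and better private codes, Proc. SODA 2007.
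\bibitem{sy} G. Smith, J. Yard, Quantum communication with zero-capacity channels, Science 321, 1812 (2008).
\bibitem{stormer} E. St\o rmer, Tensor powers of 2-positive maps, J. Math. Phys. 51, 102203 (2010).
\end{thebibliography}
\end{document}
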